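\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\partial}
\def\Tr{\mathrm{Tr}}
\def\cS{\mathcal{S}}
\def\wG{\widehat{G}}
\def\Proof{{\sl Proof.}\ }

\title{Tame Automorphisms of Free Metabelian Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the tame automorphisms of the free metabelian Lie algebra of rank $n\geq 4$ over an arbitrary field $K$. The tame $\mathrm{IA}$-automorphisms form a normal subgroup of the group of all $\mathrm{IA}$-automorphisms. The quotient is $\bigwedge^2K^n$, except when $n=4$ and $\mathrm{char}(K)=3$, where it is $K^{11}$. We deduce which automorphisms are stably tame, which inner automorphisms are tame, and that every primitive element lifts to a primitive element of the free Lie algebra.
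\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\hspace*{\parindent}

Let $K$ be a field and let $L$ be the free metabelian Lie $K$-algebra on $x_1,\ldots,x_n$. The symbol $(f_1,\ldots,f_n)$ stands for the endomorphism $x_i\mapsto f_i$. An automorphism that moves only one generator $x_k$ is a {\em Chein automorphism}. It is {\em elementary} if it sends $x_k$ to $\a x_k+f$, where $\a\in K^*$ and $f$ does not involve $x_k$. The elementary automorphisms generate the {\em tame} subgroup $\mathrm{TAut}(L)$ of $\mathrm{Aut}(L)$, and the remaining automorphisms are {\em wild}. Let $\mathrm{IA}(L)$ be the group of automorphisms that act trivially on $L/[L,L]$.

All automorphisms of a free metabelian group of rank $n\geq4$ are tame \cite{BM85,Romankov85}. In characteristic zero, all automorphisms of $L$ of rank $n\geq 4$ are approximately tame \cite{BD93}. Umirbaev \cite{AutoI,AutoII} proved that for $n\geq4$ the group $\mathrm{Aut}(L)$ is generated by Chein automorphisms. He also proved that it is generated by $\mathrm{TAut}(L)$ and
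\[
\tau=(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n),
\]
except possibly when $n=4$ and $\mathrm{char}(K)=3$. We call the latter the {\em exceptional case}. Very recently he showed that $\tau$ is wild \cite{Wild}. These results do not say how large $\mathrm{TAut}(L)$ is, or how to recognize its elements.

We answer both questions for every $n\geq4$ and every field. Our main result, Theorem \ref{t1}, states that the tame $\mathrm{IA}$-automorphisms form a normal subgroup of $\mathrm{IA}(L)$ and that
\[
\mathrm{IA}(L)/(\mathrm{IA}(L)\cap\mathrm{TAut}(L))\cong
\begin{cases}
\bigwedge^2K^n & \text{in the nonexceptional case},\\
K^{11} & \text{in the exceptional case}.
\end{cases}
\]
The first isomorphism is given by an invariant $\chi$ that sends $\tau$ to a basis vector. In the exceptional case there are five further invariants. They detect wild automorphisms of a new kind, which are stably tame but not approximately tame, and they show that $\mathrm{TAut}(L)$ and $\tau$ do not generate $\mathrm{Aut}(L)$ in this case.

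It follows that, for $n\geq 4$, the tame subgroup has finite index if $K$ is finite, and tameness is decidable if $K$ is computable. In every rank $n\geq2$, an $\mathrm{IA}$-automorphism is stably tame if and only if $\chi$ vanishes on it. Bahturin and Nabiyev \cite{BN} claimed that in characteristic zero all nontrivial inner automorphisms $\exp(\mathrm{ad}\,u)$, $u\in[L,L]$, are wild; this was refuted in \cite{AutoI}. We show that for $n\geq4$ such an automorphism is tame exactly when $(n-1)u_2=0$, where $u_2$ is the quadratic component of $u$.

Several ingredients are due to Umirbaev. The invariant $\chi$ is the trace obstruction of \cite{Wild}, recast as a homomorphism. In the nonexceptional case, Lemma \ref{l1}$(a)$ is Theorem 1 of \cite{AutoI}, and we follow its proof. Lemma \ref{l5} adapts a device from Section 5 of \cite{AutoI}. Proposition \ref{p3} is essentially the main theorem of \cite{AutoII}; for completeness we include a short proof along the lines of \cite{BM85,AutoII}. The main new points are the tameness of commutators (Proposition \ref{p4}) and the invariants of the exceptional case.

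The paper is organized as follows. Section 2 treats Chein automorphisms modulo tame ones. The invariant $\chi$ is constructed in Section 3, and the exceptional invariants in Section 4. In Section 5 we study a congruence subgroup of $SL_{n-1}$ contained in $\mathrm{IA}(L)$. The main theorem is proved in Section 6, and its consequences in Section 7.

\section{Chein Automorphisms}

\hspace*{\parindent}

Let $B=K[y_1,\ldots,y_n]$, let $I$ be the ideal generated by the $y_i$, and let $Y$ be the row $(y_1,\ldots,y_n)$. A {\em term} is a scalar multiple of a monomial. We write $e_i$ for the standard columns, $E_{ij}$ for the matrix units, $1$ for the identity matrix, and $e_{ij}(a)=1+aE_{ij}$ for $i\neq j$. Group commutators are $[g,h]=ghg^{-1}h^{-1}$.

We use the following standard facts (\cite{Shpilrain,U93}; see also \cite[Section 2]{AutoII}). The ideal $L'=[L,L]$ is a $B$-module under $uy_p=[u,x_p]$. The Fox derivatives identify it with $\{u\in B^n : Yu=0\}$, and $[x_i,x_j]=e_iy_j-e_jy_i$. Sending $(x_1+u_1,\ldots,x_n+u_n)$ to $1+\sum_ju_je_j^t$ identifies $\mathrm{IA}(L)$ with the group
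\[
G=\{g\in GL_n(B) : Yg=Y\}.
\]
Every $g\in G$ is congruent to $1$ modulo $I$, so $\det g=1$. We have $\mathrm{Aut}(L)=G\rtimes GL_n(K)$. The {\em linear conjugate} of $g$ by $\g\in GL_n(K)$ is
\[
\g*g=\g g^{\g}\g^{-1},
\]
where the superscript denotes the substitution $Y\mapsto Y\g$. Set $H=G\cap\mathrm{TAut}(L)$, and write $g\sim g'$ if $Hg=Hg'$.

If $u,v\in L'$ and $\xi,\eta$ are rows over $B$ with $\xi u=\eta u=\eta v=0$, then
\begin{equation}\label{f1}
[1+u\xi,\,1+v\eta]=1+u(\xi v)\eta.
\end{equation}
For distinct $i,j,k$ and $f\in B$, set
\[
c^k_{ij}(f)=1+[x_i,x_j]f\,e_k^t.
\]
This automorphism adds $[x_i,x_j]f$ to $x_k$, and it is additive in $f$. For fixed $k$, these automorphisms generate the abelian group of all $1+ue_k^t$, where $u\in L'$ has zero $k$th entry. The group $H$ is generated by the linear conjugates of those $c^k_{ij}(f)$ in which $f$ does not involve $y_k$.

If $\a\in K$ and $\mu$ is a monomial, we call $c^k_{ij}(\a\mu)$ a {\em monomial Chein automorphism} of {\em weight} $y_iy_j\mu/y_k$. For $S\subseteq\{1,\ldots,n\}$, put $y_S=\prod_{p\in S}y_p$. Let $\cS$ be the set of all $2$-element subsets of $\{1,\ldots,n\}$; in the exceptional case we also include the $3$-element and $4$-element subsets. Thus $|\cS|=\binom n2$, or $|\cS|=11$ in the exceptional case.

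\begin{lemma}\label{l1}
Let $n\geq4$ and $c=c^k_{ij}(\a\mu)$.

$(a)$ If the weight of $c$ is not of the form $y_S$ with $S\in\cS$, then $c\in H$. In particular, $c\in H$ if $y_k\nmid\mu$, or $y_i\mid\mu$, or $y_j\mid\mu$.

$(b)$ If $c$ and $c^{k'}_{i'j'}(\mu')$ have the same weight $y_S$, $S\in\cS$, then $c\sim c^{k'}_{i'j'}(\pm\a\mu')$ for a suitable sign.
\end{lemma}
\Proof {\em Step 1.} If $y_k\nmid\mu$, then $c$ is elementary. Suppose that $y_p\mid\mu$, where $p\neq k$, and that there is an index $l\notin\{i,j,k,p\}$. Write $\a\mu=y_pff'$, where $f$ does not involve $y_l$ and $f'$ is a power of $y_l$. By (\ref{f1}),
\[
c=[c^l_{ij}(f),c^k_{lp}(f')]\in H.
\]
This leaves $\mu=y_k^r$ if $n\geq5$, and $\mu=y_k^ry_l^s$ if $n=4$, where $l$ is the fourth index. In both cases $r\geq1$.

{\em Step 2.} Let $n=4$ and $s\geq1$. If $s\geq2$, then $c\in H$ by Step 1 and the Jacobi identity
\begin{equation}\label{f2}
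[x_i,x_j]y_l=[x_i,x_l]y_j+[x_l,x_j]y_i.
\end{equation}
Let $s=1$. Conjugate the tame automorphism $c^k_{ij}(\a y_jy_k^r)$ by $x_j\mapsto x_j+x_l$ and discard the factors that are tame by Step 1. We obtain
\begin{equation}\label{f3}
c^k_{ij}(\a y_ly_k^r)\sim c^k_{il}(-\a y_jy_k^r).
\end{equation}
So the coset of $c^k_{ij}(\a y_ly_k^r)$ is alternating in $i,j,l$, and (\ref{f2}) gives $c^k_{ij}(3\a y_ly_k^r)\in H$. Hence $c\in H$ if $\mathrm{char}(K)\neq3$.

{\em Step 3.} Fix $l\notin\{i,j,k\}$ and put $\{f,f'\}=c^k_{ij}(f)c^l_{ij}(f')$. These elements form a group isomorphic to $B^2$. If $\g$ is the map $x_l\mapsto x_l+\varepsilon x_k$, then
\[
\g*\{f,0\}=\{f^\g,-\varepsilon f^\g\}.
\]
Take $f=\a y_ly_k^{r-1}$ and $\varepsilon=1$. If $\{f,0\}\in H$, we get $\{\a y_k^r,-\a y_ly_k^{r-1}\}\in H$. For $r=1$ this says that
\begin{equation}\label{f4}
c^k_{ij}(\a y_k)\sim c^l_{ij}(\a y_l).
\end{equation}
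For $r\geq2$ in the nonexceptional case, both $\{f,0\}$ and $\{0,f\}$ are tame by Steps 1 and 2, so $c^k_{ij}(\a y_k^r)\in H$. This proves the lemma in the nonexceptional case.

In the exceptional case take $f=\a y_l^2y_k^{r-2}$, $r\geq2$. Then $\{f,0\}\in H$ by Steps 1 and 2. Add and subtract the conjugates for $\varepsilon=1$ and $\varepsilon=-1$, and discard the factors already known to be tame. Since $2=-1$, we obtain for all $\a$
\begin{equation}\label{f5}
\{\a y_k^r,\ \a y_ly_k^{r-1}\}\in H,\qquad
\{\a y_ly_k^{r-1},\ \a y_l^2y_k^{r-2}\}\in H.
\end{equation}
By Step 2 with $k$ and $l$ interchanged, $\{0,\a y_l^ay_k^b\}\in H$ for $b\geq2$. Thus $c^k_{ij}(\a y_k^r)\in H$ for $r\geq3$, and $c^k_{ij}(\a y_ly_k^{r-1})\in H$ for $r\geq4$. The monomials $\mu$ that remain are $y_k$, $y_k^2$, $y_ly_k$, and $y_ly_k^2$, and they give exactly the weights $y_S$, $S\in\cS$. This proves $(a)$.

Statement $(b)$ follows from (\ref{f4}) if $|S|=2$. If $|S|=3$, use (\ref{f3}) and the first relation in (\ref{f5}) with $r=2$. If $|S|=4$, use (\ref{f3}) and the second relation in (\ref{f5}) with $r=3$. $\Box$

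\begin{lemma}\label{l2}
Let $n\geq4$, let $c=c^k_{ij}(\a\mu)$, and let $\g\in GL_n(K)$ be diagonal or elementary. Then $\g*c\sim c_1\cdots c_s$, where $s\geq0$ and the $c_r$ are monomial Chein automorphisms whose monomials have the same degree as $\mu$. If $j=n$ and $\g\in GL_{n-1}(K)$, then the $c_r$ can be chosen with second lower index $n$.
\end{lemma}
\Proof This is clear if $\g$ is diagonal or $c\in H$. Otherwise $\g=e_{pq}(\b)$ and $c$ has weight $y_S$, $S\in\cS$. For every $k'\notin\{i,j\}$, the automorphism $c^{k'}_{ij}(y_Sy_{k'}/(y_iy_j))$ also has weight $y_S$. There are at least two such indices $k'$, so by Lemma \ref{l1}$(b)$ we may assume that $k\neq p$. Then $e_k^t\g^{-1}=e_k^t$ and
\[
\g*c=1+[\g(x_i),\g(x_j)]\,\a\mu^\g e_k^t,
\]
which is a product of the required form. $\Box$

Let $\wG$ be the subgroup generated by $H$ and all $c^k_{ij}(f)$. For $n\geq 4$ it is stable under linear conjugation, by Lemma \ref{l2}.

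\section{An Invariant from Algebraic $K$-Theory}

\hspace*{\parindent}

In this section $n\geq2$. Let $A=K\langle y_1,\ldots,y_n\rangle$ be the free associative algebra, $I_A$ its augmentation ideal, and $C$ its commutator ideal. Set
\[
R=A/(I_AC+CI_A),\qquad \Lambda=C/(I_AC+CI_A).
\]
Then $R/\Lambda=B$, and $R$ acts on both sides of $\Lambda$ through the augmentation. The elements $[y_i,y_j]$, $i<j$, form a basis of $\Lambda$, so $\Lambda=\bigwedge^2K^n$. The next lemma is a form of \cite[Proposition 1]{Wild}.

\begin{lemma}\label{l3}
The natural map $K^*\times(1+\Lambda)\to K_1(R)$ is an isomorphism.
\end{lemma}
\Proof Consider the exact sequence \cite[Chapter III]{Weibel}
\[
K_2(R)\to K_2(B)\to K_1(R,\Lambda)\to K_1(R)\to K_1(B).
\]
By homotopy invariance, $K_i(K)\to K_i(B)$ is an isomorphism \cite[Chapter V]{Weibel}. Hence the first and the last maps are split surjections, and $K_1(R)=K^*\times K_1(R,\Lambda)$. The group $GL(R,\Lambda)$ consists of all $1+X$ with $X$ a finite matrix over $\Lambda$. Conjugation acts on it through $GL(K)$, so its subgroup $E(R,\Lambda)$ is defined by $\Tr(X)=0$. Therefore $K_1(R,\Lambda)=1+\Lambda$. $\Box$

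For $a\in I_A$, define $\d_ia$ by $a=\sum_iy_i\d_ia$. Let $F\subseteq A$ be the free Lie algebra on the $y_i$, so that $L=F/F''$. Given $\phi\in\mathrm{Aut}(L)$, choose $f_j\in F$ representing $\phi(x_j)$, and let $J(\phi)$ be the image of the matrix $(\d_if_j)$ over $R$. For $u,v\in F'$ we have
\[
\d_i[u,v]=(\d_iu)v-(\d_iv)u\in I_AC,
\]
so $J(\phi)$ does not depend on the choice of the $f_j$. The same is true of the endomorphism $y_j\mapsto f_j$ of $R$, which we also denote by $\phi$. The chain rule reads
\begin{equation}\label{f6}
J(\phi\psi)=J(\phi)\,\phi(J(\psi)).
\end{equation}
If $\phi\in G$, then $J(\phi)$ is invertible and has constant term $1$. Define $\chi(\phi)\in\Lambda$ by requiring that the class of $J(\phi)$ in $K_1(R)$ be $1-\chi(\phi)$. Clearly $\chi(\phi)$ does not change when we adjoin new generators fixed by $\phi$.

\begin{proposition}\label{p1}
The map $\chi:G\to\Lambda$ is a $GL_n(K)$-equivariant homomorphism with the following properties.

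$(a)$ $\chi(c^k_{ij}(f))=\b[y_i,y_j]$, where $\b$ is the coefficient of $y_k$ in $f$. In particular, $\chi(H)=0$.

$(b)$ $\chi(\exp(\mathrm{ad}\,u))=(n-1)u_2$ for $u\in L'$ with quadratic component $u_2$.
\end{proposition}
\Proof An $\mathrm{IA}$-automorphism fixes $K$ and $\Lambda$ pointwise, so it acts trivially on $K_1(R)$ by Lemma \ref{l3}. Now (\ref{f6}) shows that $\chi$ is a homomorphism and that $\chi(\g*\phi)=\g(\chi(\phi))$.

$(a)$ The matrix $J(c^k_{ij}(f))$ differs from $1$ only in column $k$, so its class is that of its $(k,k)$-entry. For $w\in F'$ we have $\d_k[w,y_p]=(\d_kw)y_p-\delta_{kp}w$. Also $\d_k[y_i,y_j]=0$, and the homogeneous elements of $C$ of degree $\geq3$ vanish in $R$. Thus the entry is $1-\b[y_i,y_j]$.

$(b)$ The automorphism is $x_j\mapsto x_j+[u,x_j]$. Lift $u$ to $F'$ and let $v$ be the column $(\d_iu)$. The image of $u$ in $R$ is $u_2$, and $J=(1-u_2)(1+vY)$. In $K_1(R)$, the class of $1+vY$ equals that of $1+Yv=1+u_2$. Hence the class of $J$ is $(1-u_2)^n(1+u_2)=1-(n-1)u_2$. $\Box$

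For $S=\{i,j\}$ with $i<j$, let $\Phi_S(g)$ be the coefficient of $[y_i,y_j]$ in $\chi(g)$.

\section{Invariants in Rank Four and Characteristic Three}

\hspace*{\parindent}

Throughout this section $n=4$ and $\mathrm{char}(K)=3$. Let $\mathfrak a$ be the Lie algebra of $4\times4$ matrices over $K$ with zero trace and zero column sums. Set
\[
\lambda(a)=\sum_{k,i}\kappa_{ki}a_{ki},\qquad
(\kappa_{ki})=\begin{pmatrix}0&0&1&2\\0&0&2&1\\1&2&0&0\\2&1&0&0\end{pmatrix}.
\]
The off-diagonal entries of $\kappa$ label the three partitions of $\{1,2,3,4\}$ into pairs by the elements of $\mathbb F_3$. Every permutation of $\mathbb F_3$ is affine, and $\sum_{k\neq i}a_{ki}=0$ on $\mathfrak a$. Hence a permutation of the indices changes $\lambda|_{\mathfrak a}$ at most by a sign. Moreover,
\begin{equation}\label{f7}
\lambda([E_{kl}-E_{ll},b])=\lambda(b)
\end{equation}
whenever $l\neq k$, $b\in\mathfrak a$, and row $k$ of $b$ vanishes off the diagonal. Indeed, by symmetry we may take $k=1$ and $l=4$. Then the two sides are
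\[
b_{11}+2b_{21}+b_{24}+b_{41}+2b_{42}+b_{43}+2b_{44}
\quad\text{and}\quad
b_{24}+b_{31}+b_{42}+2(b_{23}+b_{32}+b_{41}),
\]
and their difference is
\[
b_{11}-(b_{21}+b_{31}+b_{41})+(b_{32}+b_{42})+(b_{23}+b_{43})-b_{44}=-\Tr(b)=0.
\]

Say that a matrix over $B$ has {\em weight} $\b\in\mathbb Z^4$ if its $(k,i)$-entries are $a_{ki}y^{\b+e_i-e_k}$ with $a_{ki}\in K$. We call $a=(a_{ki})$ its {\em coefficient matrix}. This defines a grading of the matrix ring, and coefficient matrices multiply under products. A nonzero matrix of weight $\b$ has all $\b_k\geq-1$. If $\b_k\leq0$, then row $k$ of $a$ vanishes off the diagonal. The derivation
\[
d_p(X)=y_p\frac{\d X}{\d y_p}+[E_{pp},X]
\]
acts on matrices of weight $\b$ as multiplication by $\b_p$.

The Lie algebra $\mathfrak g=\{X : YX=0,\ \Tr(X)=0\}$ is graded, and its coefficient matrices lie in $\mathfrak a$. For $g\in G$, the matrix $\theta_p(g)=g^{-1}d_p(g)$ belongs to $\mathfrak g$, because $Yg=Y$ and $\det g=1$.

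Let $S\subseteq\{1,2,3,4\}$ with $|S|\geq3$, and put $1_S=\sum_{p\in S}e_p$. For $X\in\mathfrak g$, let $\lambda_S(X)$ be the value of $\lambda$ on the coefficient matrix of the component of $X$ of weight $1_S$. Let $\mathfrak k\subseteq\mathfrak g$ be the common kernel of these five functionals.

\begin{lemma}\label{l4}
$(a)$ $\lambda_S([\mathfrak g,\mathfrak g])=0$.

$(b)$ $\lambda_S(h^{-1}Xh)=\lambda_S(X)$ for $X\in\mathfrak g$ and $h\in G$.

$(c)$ $\mathfrak k$ is stable under $X\mapsto\g*X=\g X^\g\g^{-1}$ for all $\g\in GL_4(K)$.
\end{lemma}
\Proof $(a)$ Take elements of weights $\b,\b'$ with $\b+\b'=1_S$, and let $a,b$ be their coefficient matrices. Since the column sums vanish, $a=\sum_{k\neq l}a_{kl}(E_{kl}-E_{ll})$. If $a_{kl}\neq0$ with $k\neq l$, then $\b_k\geq1$ and so $\b_k'\leq0$. Thus (\ref{f7}) applies and gives $\lambda([a,b])=\sum_{k\neq l}a_{kl}\lambda(b)=0$.

$(b)$ Let $X\neq0$ have weight $\b$, and set $X'=h^{-1}Xh\in\mathfrak g$. Then
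\[
d_q(X')=\b_qX'+[X',\theta_q(h)].
\]
By $(a)$, we get $((1_S)_q-\b_q)\lambda_S(X')=0$ for all $q$. If $\b\not\equiv1_S\pmod3$, then $\lambda_S(X')=0=\lambda_S(X)$. Otherwise $\b_q\geq(1_S)_q$ for all $q$, since $\b_q\geq-1$. Then the entries of $X'-X$ lie in $I^{|S|+1}$, so $\lambda_S(X'-X)=0$.

$(c)$ This is clear for diagonal and permutation matrices, so let $\g=e_{14}(s)$. Then $\g*X=\sum_rs^r\rho_r(X)$, where $\rho_r$ preserves $\mathfrak g$ and shifts weights by $r(e_1-e_4)$. Here $\rho_1(X)=y_1\d X/\d y_4+[E_{14},X]$ and $\rho_2=\rho_1^2/2$. For $r\geq3$, all weights in the image of $\rho_r$ have first coordinate at least $2$, so this image lies in $\mathfrak k$. It remains to prove that $\rho_1(\mathfrak k)\subseteq\mathfrak k$.

Let $X\in\mathfrak k$ have weight $\b=1_S-e_1+e_4$ and coefficient matrix $a$. The coefficient matrix of $\rho_1(X)$ is $\b_4a+[E_{14}-E_{44},a]$. Since $\b_1\leq0$, formula (\ref{f7}) gives
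\[
\lambda_S(\rho_1(X))=(\b_4+1)\lambda(a).
\]
If $4\in S$, then $\b_4+1=3$. If $4\notin S$, then $\b=1_{\{2,3,4\}}$, and $\lambda(a)=0$ because $X\in\mathfrak k$. $\Box$

For $|S|\geq3$ define
\[
\Phi_S(g)=\lambda_S(g^{-1}d_p(g)),\qquad p=\min S.
\]
This value depends only on $g$ modulo $I^5$.

\begin{proposition}\label{p2}
For $|S|\geq3$, the map $\Phi_S:G\to K$ is a homomorphism that vanishes on $H$ and on all inner automorphisms. Its value on $c^k_{ij}(\a\mu)$ is $\pm\a$ if the weight is $y_S$, and $0$ otherwise.
\end{proposition}
\Proof We have $\theta_p(gh)=h^{-1}\theta_p(g)h+\theta_p(h)$, so $\Phi_S$ is a homomorphism by Lemma \ref{l4}$(b)$.

Let $X=u\xi$, where $u\in L'$, $\xi$ is a constant row, and $\xi u=0$. Then $Xd_p(X)=XE_{pp}X=\xi_pu_pX$, where $\xi_p$ and $u_p$ are the $p$th entries. Since $p\in S$, this gives
\begin{equation}\label{f8}
\Phi_S(1+X)=\lambda_S(X)-\lambda_S(\xi_pu_pX).
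\end{equation}
For $c^k_{ij}(\a\mu)$ we have $\xi_pu_p=0$, and $X$ is homogeneous with coefficient matrix $\a(E_{ik}-E_{jk})$. The stated values follow from $\kappa_{ik}-\kappa_{jk}=\pm1$.

If $f$ does not involve $y_k$, then $X_0=[x_i,x_j]fe_k^t$ lies in $\mathfrak k$, because all its weights have $k$th coordinate $-1$. Let $X=u\xi=\g*X_0$. Then $\xi_pu_p=f_0^\g$ for some $f_0$ not involving $y_k$. By Lemma \ref{l4}$(c)$, both $X$ and $\xi_pu_pX=\g*(f_0X_0)$ lie in $\mathfrak k$. By (\ref{f8}), $\Phi_S$ vanishes on the generators of $H$.

An inner automorphism has the form $g=1+uY$ with $u\in L'$, and $\theta_p(g)=d_p(uY)$. Every coefficient matrix of $uY$ has four equal columns. Since the rows of $\kappa$ sum to zero, $\Phi_S(g)=0$. $\Box$

\section{A Congruence Subgroup}

\hspace*{\parindent}

Let $n\geq4$ and let $K$ be arbitrary. By Propositions \ref{p1} and \ref{p2}, we have a homomorphism $\Phi=(\Phi_S)_{S\in\cS}:G\to K^{\cS}$ such that $\Phi(H)=0$ and
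\begin{equation}\label{f9}
\Phi_S(c^k_{ij}(\a\mu))=
\begin{cases}\pm\a&\text{if } y_iy_j\mu/y_k=y_S,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Put $m=n-1\geq3$. An element of $G$ that fixes $x_n$ is determined by its upper left $m\times m$ block, since $Yg=Y$ determines the last row. In this way we regard the stabilizer of $x_n$ as a subgroup of $SL_m(B)$. It contains all matrices of $SL_m(B)$ that are congruent to $1$ modulo $y_n$. For distinct $i,j,k\leq m$ we have
\begin{equation}\label{f10}
c^j_{in}(h)=e_{ij}(y_nh),\qquad c^j_{ik}(f)=e_{ij}(y_kf)\,e_{kj}(-y_if).
\end{equation}
Linear conjugation by $\g\in GL_m(K)$ is still given by $\g*g=\g g^\g\g^{-1}$.

Let $E_m(B)$ be the group generated by the elementary matrices. For an ideal $J$, let $E_m(B,J)$ be the normal closure in $E_m(B)$ of all $e_{ij}(a)$, $a\in J$. We need three known results.

(E1) (Stein, Tits, Vaserstein; see \cite[Lemma 1]{VZ}.) The group $E_m(B,J)$ is generated by the matrices $e_{ij}(b)e_{ji}(a)e_{ij}(-b)$ with $a\in J$ and $b\in B$.

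(E2) (\cite[Theorem 1, Lemmas 3 and 5]{VZ}.) The commutator subgroup of $E_m(B,J)$ is generated by $E_m(B,J^2)$ and the commutators $[e_{ij}(a),e_{ji}(b)]$ with $a,b\in J$. Modulo $E_m(B,J^2)$, these commutators are central in $E_m(B)$ and do not depend on $(i,j)$.

(E3) (Suslin \cite{Suslin}.) $SL_m(B)=E_m(B)$.

Set $\Gamma=E_m(B,y_nB)\subseteq G$. Since $E_m(B)=\Gamma\cdot E_m(K[y_1,\ldots,y_m])$, it follows from (E3) that $\Gamma$ is the group of all matrices in $SL_m(B)$ congruent to $1$ modulo $y_n$.

\begin{lemma}\label{l5}
Let $N$ be a subgroup of $G$ that contains $H$ and is stable under linear conjugation. Let $J=y_n^dB$, $d\geq1$. If $e_{ij}(a)\in N$ for all $a\in J$ and all distinct $i,j\leq m$, then $E_m(B,J)\subseteq N$.
\end{lemma}
\Proof Put $z(a,b)=e_{12}(b)e_{21}(a)e_{12}(-b)$ and
\[
\Omega=\{b\in B : z(a,b)\in N\text{ for all }a\in J\}.
\]
By (E1) and symmetry, it suffices to show that $\Omega=B$. Since $0\in\Omega$, it is enough to prove that the additive group $U=\{f\in B:\Omega+f=\Omega\}$ contains all terms.

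Let $z=z(a,b)$ with $a\in J$, and let $e$ be $e_{ik}(f)$ or $e_{ki}(f)$, where $i\leq2<k\leq m$. Then $[e,z]$ is a product of two elementary matrices with off-diagonal entries in $J$. Therefore
\begin{equation}\label{f11}
eze^{-1}\in N\iff z\in N.
\end{equation}
For such a matrix $e=\g$ with $f\in K$, we have $\g*z(a,b)=\g z(a^\g,b^\g)\g^{-1}$, and (\ref{f11}) gives $\Omega^\g=\Omega$. These matrices generate $SL_m(K)$, so $\Omega$ and $U$ are stable under all substitutions from $SL_m(K)$.

For $\g=e_{12}(\a)$ we have $\g*z(a,b)=z(a^\g,b^\g+\a)$. Hence $K\subseteq U$. Conjugation by the tame automorphism $c^2_{1n}(\a y_n^{s})=e_{12}(\a y_n^{s+1})$ shows that $\a y_n^{s+1}\in U$ for $s\geq0$. If $c^2_{13}(f)\in H$, then conjugation by it, together with (\ref{f10}) and (\ref{f11}), shows that $y_3f\in U$. By Lemma \ref{l1}$(a)$, the group $U$ therefore contains the terms $\a y_3^ry_n^s$ with $r\geq1$, and all terms divisible by $y_1y_3$. Applying signed permutations of $y_1,\ldots,y_m$, we obtain all terms. $\Box$

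\begin{proposition}\label{p3}
$G=\wG$.
\end{proposition}
\Proof By Lemma \ref{l5}, $\Gamma\subseteq\wG$. So $\wG$ contains the analogous group $\Gamma_r$ defined by $x_r$ instead of $x_n$, for each $r$. Let $G(d)$ be the group of all $g\in G$ congruent to $1$ modulo $I^d$.

{\em Step 1: $1+uY\in\wG$ for all $u\in L'I$.} Let $i,j,k,l$ be distinct and $\eta=y_ie_i^t+y_je_j^t$. The matrix $1+[x_k,x_l]f\eta$ equals $c^i_{kl}(y_if)c^j_{kl}(y_jf)$. By (\ref{f1}),
\[
[c^k_{ij}(1),\,1+[x_k,x_l]f\eta]=1+[x_i,x_j]y_lf\eta.
\]
Multiplying by the $c^p_{ij}(y_ly_pf)$, $p\neq i,j$, gives the claim for $u\in[x_i,x_j]y_lB$. The elements $u$ with $1+uY\in\wG$ form a $GL_n(K)$-stable additive group. The substitutions $x_l\mapsto x_l+x_i$ and $x_l\mapsto x_l+x_j$ now give the remaining generators of $L'I$.

{\em Step 2: $G(d)\subseteq\wG\,G(d+1)$ for $d\geq1$.} Let $g\in G(d)$, and let $X$ be the component of $g$ of degree $d$. These components add under multiplication in $G(d)$. We have $\Tr(X)=0$ and $YX=0$, so $y_r^d$ does not occur in $X_{rr}$. For distinct $i,j,r$ and a term $f$ of degree $d-1$, the group $\Gamma_r$ contains $e_{ij}(1)e_{ji}(y_rf)e_{ij}(-1)$. Its component of degree $d$ has diagonal $y_rf(e_i-e_j)$. These diagonals span all possible diagonals of $X$: for a monomial $y_r^d$ use $\Gamma_r$, and for a monomial divisible by $y_ry_s$, $r\neq s$, use $\Gamma_r$ and $\Gamma_s$. So we may assume that $X$ has zero diagonal. Then $g$ is congruent modulo $I^{d+1}$ to $\prod_k(1+Xe_ke_k^t)\in\wG$.

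{\em Step 3: $G(3)\subseteq\wG$.} Suppose that $g\in G(3)$ is congruent to $1$ modulo $(y_r,\ldots,y_n)$; this holds for $r=1$. We multiply $g$ by elements of $\wG\cap G(3)$ to make it congruent to $1$ modulo $(y_{r+1},\ldots,y_n)$. For $r=n$ this gives $g=1$.

Let a bar denote the substitution $y_{r+1}=\cdots=y_n=0$. Then $\bar g=1+y_rX$, where $\bar YX=0$ and the entries of $X$ lie in $I^2$. Let $w=Xe_r$, and obtain $w^0$ from $w$ by setting $y_r=0$ and replacing the $r$th entry by $0$. We have $\sum_{i<r}y_iw_i^0=0$, and $\overline{[x_j,x_i]}=e_jy_i$ for $i<r<j$. Hence $w^0=\bar u$, where $u$ is a combination of the $[x_i,x_j]$, $i,j\neq r$, with coefficients in $I$. After replacing $g$ by $(1-y_rue_r^t)g$, we may assume that $w_i=y_rv_i$ with $v_i\in I$ for all $i\neq r$.

Put $v=\sum_{i\neq r}[x_i,x_r]v_i\in L'I$. Then $\bar v=w$, since these columns agree outside row $r$ and are both annihilated by $\bar Y$. By Step 1, we may replace $g$ by $(1-vY)g=g-vY$. Now $\bar ge_r=e_r$, and the submatrix of $\bar g$ on the indices different from $r$ is congruent to $1$ modulo $y_r$ and has determinant $1$. This submatrix defines an element $h\in\Gamma_r\cap G(3)$. We have $\bar h=\bar g$, because row $r$ of each is determined by the other rows. Replacing $g$ by $h^{-1}g$ completes the step. $\Box$

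We turn to commutators. By Lemma \ref{l1}$(a)$, for a term $h$,
\begin{equation}\label{f12}
e_{ij}(y_nh)\in H\quad\text{unless } y_j\mid h \text{ and } y_i\nmid h.
\end{equation}

\begin{lemma}\label{l6}
$[\Gamma,\Gamma]\subseteq H$.
\end{lemma}
\Proof By Lemmas \ref{l1}$(a)$ and \ref{l5}, $E_m(B,y_n^2B)\subseteq H$. Modulo this group, the commutators $[e_{ij}(y_nh),e_{ji}(y_nh')]$ are central by (E2), and hence additive in $h$ and $h'$. So it suffices to treat the case where $h$ and $h'$ are terms, and we are free to choose $(i,j)$. By (\ref{f12}), among the six pairs $(i,j)$ with $i,j\leq3$, at most two make $e_{ij}(y_nh)$ wild and at most two make $e_{ji}(y_nh')$ wild. For any other pair the commutator is tame. $\Box$

\begin{proposition}\label{p4}
Let $s=c^j_{in}(h)$ with $h\in B$, and let $t=c^k_{pq}(f)$ be a monomial Chein automorphism with $k\neq n$. Then $[t,s]\in H$.
\end{proposition}
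\Proof Write $W=\Gamma/[\Gamma,\Gamma]$ additively. The group $E_m(B)$ acts on $W$ by conjugation. Let $\langle ij|h\rangle$ be the class of $e_{ij}(y_nh)$. Let $W_0$ be the subgroup generated by all these classes, let $W_H$ be the image of $\Gamma\cap H$, and put $Q=W_0+W_H$.

The map $\Phi$ is defined on $W$. For each $S\in\cS$ containing $n$, fix one automorphism $c^j_{in}(\mu_S)$ of weight $y_S$, with $i,j$ depending on $S$. By Lemma \ref{l1}, every element of $Q$ is congruent modulo $W_H$ to a sum $\sum_S\langle ij|\a_S\mu_S\rangle$. So (\ref{f9}) gives
\begin{equation}\label{f13}
Q\cap\mathrm{Ker}(\Phi)=W_H.
\end{equation}

By the Steinberg relations, for $(k,l)\neq(j,i)$ we have
\begin{equation}\label{f14}
e_{ij}(a)\langle kl|h\rangle=\langle kl|h\rangle+\delta_{jk}\langle il|ah\rangle-\delta_{li}\langle kj|ah\rangle.
\end{equation}
For the remaining position, set
\[
T_{ij}(a,h)=e_{ij}(a)\langle ji|h\rangle-\langle ji|h\rangle.
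\]
This is additive in $h$. We claim that $T_{ij}(a,h)\in Q$ for every term $a$ and every $h\in B$.

First let $a=\a\in K$ and $\g=e_{ij}(\a)$. Then $e_{ij}(\a)\langle ji|h^\g\rangle=\g*\langle ji|h\rangle$, which lies in $Q$ by Lemma \ref{l2}. Since $h\mapsto h^\g$ is bijective, the claim holds for constants.

Next let $i,j,k$ be distinct, and apply both sides of
\[
e_{ij}(a)e_{jk}(b)=e_{ik}(ab)e_{jk}(b)e_{ij}(a)
\]
to $v=\langle ki|h\rangle$. We compute modulo $W_0$, using (\ref{f14}). The left side gives
\[
e_{ij}(a)(v+\langle ji|bh\rangle)\equiv T_{ij}(a,bh).
\]
On the right, $e_{ij}(a)v=v-\langle kj|ah\rangle$, and the other two factors commute. So the right side gives
\[
e_{ik}(ab)(v+\langle ji|bh\rangle)-e_{jk}(b)(\langle kj|ah\rangle+\langle ij|a^2bh\rangle)
\equiv T_{ik}(ab,h)-T_{jk}(b,ah).
\]
Consequently,
\begin{equation}\label{f15}
T_{ik}(ab,h)\equiv T_{ij}(a,bh)+T_{jk}(b,ah)\pmod{W_0}.
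\end{equation}
Taking $b=1$ and then $a=1$, we see that $T_{ij}(a,h)$ modulo $Q$ does not depend on $(i,j)$. By (\ref{f15}), it now suffices to prove the claim when $a$ is a variable and $h$ is a term.

If $a=y_n$, then $e_{ij}(a)\in\Gamma$ and $T_{ij}(a,h)=0$. Let $a=y_k$ with $k\leq m$, and choose distinct $i,j\leq m$ different from $k$. By (\ref{f12}) we can order them so that $\langle ji|h\rangle\in W_H$. The automorphism $c^j_{ik}(1)=e_{ij}(y_k)e_{kj}(-y_i)$ is tame, so it preserves $W_H$. By (\ref{f14}), it sends $\langle ji|h\rangle$ to an element congruent to $T_{ij}(y_k,h)$ modulo $W_0$. Hence $T_{ij}(y_k,h)\in Q$, and the claim is proved. Together with (\ref{f14}), it shows that $e_{ij}(a)W_0\subseteq Q$ for every term $a$.

Now consider $s$ and $t$ as in the statement. By (\ref{f10}), $t$ is a product of at most two commuting elementary matrices whose off-diagonal entries are terms. If there are two, then one of them is not in position $(j,i)$, and it sends the class $\langle ij|h\rangle$ of $s$ into $W_0$. In either case $t\langle ij|h\rangle\in Q$. Thus the class of $[t,s]\in\Gamma$ lies in $Q$. Since $\Phi([t,s])=0$, this class lies in $W_H$ by (\ref{f13}). By Lemma \ref{l6}, $[t,s]\in H$. $\Box$

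\section{The Tame Automorphism Group}

\hspace*{\parindent}

Every automorphism of $L$ is uniquely the product of an $\mathrm{IA}$-automorphism and a linear one. So the following theorem describes $\mathrm{TAut}(L)$ completely.

\begin{theorem}\label{t1}
Let $L$ be the free metabelian Lie algebra of rank $n\geq4$ over an arbitrary field $K$. Then the sequence
\[
1\longrightarrow\mathrm{IA}(L)\cap\mathrm{TAut}(L)\longrightarrow\mathrm{IA}(L)\stackrel{\Phi}{\longrightarrow}K^{\cS}\longrightarrow0
\]
is exact. In other words:

$(a)$ If $n\geq5$ or $\mathrm{char}(K)\neq3$, then $\phi\in\mathrm{IA}(L)$ is tame if and only if $\chi(\phi)=0$, and the quotient is the $GL_n(K)$-module $\bigwedge^2K^n$.

$(b)$ If $n=4$ and $\mathrm{char}(K)=3$, then $\phi\in\mathrm{IA}(L)$ is tame if and only if $\chi(\phi)=0$ and $\Phi_S(\phi)=0$ for the five sets $S$ with $|S|\geq3$, and the quotient is $K^{11}$.
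\end{theorem}
\Proof Let $s$ and $t$ be linear conjugates of automorphisms of the form $c^k_{ij}(f)$. Write $s=1+[a,b]h\xi$ and $t=1+v\eta$. Here $\xi$ and $\eta$ are nonzero linear functionals on the span of the $x_i$, and $a,b$ are linearly independent elements of $\mathrm{Ker}(\xi)$. If $\xi$ and $\eta$ are proportional, then $s$ and $t$ commute.

Otherwise, note that the plane spanned by $a$ and $b$ meets $\mathrm{Ker}(\eta)$ nontrivially. After a linear change of generators, we may therefore assume that $\xi=e_1^t$, $\eta=e_2^t$, and that this plane is spanned by $x_i$ and $x_n$, where $i$ is $2$ or $3$. Then $s=c^1_{in}(h')$ for some $h'\in B$, and $t$ is a product of monomial Chein automorphisms $t'$ with upper index $2$. By Proposition \ref{p4},
\begin{equation}\label{f16}
[t',s]\in H\quad\text{for every factor }t'.
\end{equation}

If $t$ is a linear conjugate of an elementary automorphism, then $v$ lies in the subalgebra generated by $\mathrm{Ker}(\eta)$, and the factors $t'$ can be taken elementary. In this case (\ref{f16}) gives $sts^{-1}\in H$. Such elements $t$ generate $H$, and $s^{-1}$ has the same form as $s$, so $s$ normalizes $H$. By Proposition \ref{p3}, $H$ is normal in $G$. Applying (\ref{f16}) to an arbitrary $t$ now shows that $G/H$ is abelian.

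For each $S\in\cS$, use (\ref{f9}) to fix a family $r_S(\a)=c^k_{ij}(\pm\a\mu)$ of weight $y_S$ with $\Phi_S(r_S(\a))=\a$. By Proposition \ref{p3} and Lemma \ref{l1}, every $g\in G$ is congruent modulo $H$ to a product $\prod_Sr_S(\a_S)$. By (\ref{f9}), $\Phi$ takes the value $(\a_S)_{S\in\cS}$ on this product. Hence $\Phi$ is surjective and its kernel is $H$. $\Box$

\section{Applications}

\hspace*{\parindent}

\begin{corollary}\label{c1}
Let $n\geq4$. If $K$ has $q$ elements, then the index of $\mathrm{TAut}(L)$ in $\mathrm{Aut}(L)$ is $q^{n(n-1)/2}$, or $q^{11}$ in the exceptional case. If $K$ is computable, then it is decidable whether a given automorphism of $L$ is tame.
\end{corollary}
\Proof The index equals $|G/H|$. Given $g\in G$, an exhaustive search finds an expression for $g$ as a product of generators of $H$ and monomial Chein automorphisms, by Proposition \ref{p3}. Then (\ref{f9}) gives $\Phi(g)$. $\Box$

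\begin{corollary}\label{c2}
Let $n\geq4$ and $u\in[L,L]$. Then $\exp(\mathrm{ad}\,u)$ is tame if and only if $(n-1)u_2=0$, where $u_2$ is the quadratic component of $u$.
\end{corollary}
\Proof Combine Theorem \ref{t1} with Propositions \ref{p1}$(b)$ and \ref{p2}. $\Box$

An automorphism is {\em stably tame} if it becomes tame after adjoining finitely many new generators that it fixes.

\begin{corollary}\label{c3}
Let $n\geq2$. An automorphism $\phi\in\mathrm{IA}(L)$ is stably tame if and only if $\chi(\phi)=0$. In that case it is tame in rank $\max(n,5)$, and in rank $\max(n,4)$ if $\mathrm{char}(K)\neq3$.
\end{corollary}
\Proof Adjoining generators does not change $\chi(\phi)$, so Theorem \ref{t1}$(a)$ applies. $\Box$

\begin{corollary}\label{c4}
Let $n=4$ and $\mathrm{char}(K)=3$. The automorphism
\[
\omega=(x_1+[[[x_2,x_3],x_4],x_1],x_2,x_3,x_4)
\]
is stably tame. It cannot be approximated by tame automorphisms, and it does not belong to the subgroup generated by $\mathrm{TAut}(L)$ and $\tau$.
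\end{corollary}
\Proof We have $\chi(\omega)=0$ and $\Phi_S(\omega)=\pm1$ for $S=\{2,3,4\}$. Since $\Phi_S(g)$ depends only on $g$ modulo $I^5$, no tame automorphism agrees with $\omega$ modulo terms of degree $\geq6$. By Lemmas \ref{l1} and \ref{l2}, the subgroup generated by $H$ and all $c^k_{ij}(\a y_k)$ is stable under linear conjugation. So it contains every $\mathrm{IA}$-automorphism in the subgroup generated by $\mathrm{TAut}(L)$ and $\tau$. By (\ref{f9}), $\Phi_S$ vanishes on it. $\Box$

A {\em primitive system} is a part of a free generating set. All automorphisms of $F$ are tame \cite{Cohn64}. Hence $f_1,\ldots,f_r\in L$ lift to a primitive system of $F$ if and only if some tame automorphism sends $x_i$ to $f_i$ for all $i\leq r$. For related results on groups, see \cite{GGR}.

\begin{corollary}\label{c5}
Let $n\geq4$. Every primitive system of at most $n-2$ elements of $L$ lifts to a primitive system of the free Lie algebra $F$. This fails for some primitive systems of $n-1$ elements.
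\end{corollary}
\Proof For the first statement, it suffices to show that $\Phi$ is surjective on the subgroup of $G$ that fixes $x_1,\ldots,x_{n-2}$. Indeed, we can then make any automorphism tame without changing its values on these generators. If $S\in\cS$ and $S\neq\{n-1,n\}$, then there are monomial Chein automorphisms of weight $y_S$ with upper index $n-1$ or $n$. For $S=\{n-1,n\}$, take the inner automorphism $\exp(\mathrm{ad}\,\a[x_{n-1},x_n])$ of the subalgebra generated by $x_{n-1}$ and $x_n$, and let it fix the other generators. By Proposition \ref{p1}$(b)$ in rank two, $\chi$ takes the value $\a[y_{n-1},y_n]$ on it.

For the second statement, let $\phi=c^2_{1n}(y_2)$, so that $\chi(\phi)=[y_1,y_n]$. If a tame automorphism agrees with $\phi$ on $x_1,\ldots,x_{n-1}$, then $\phi g\in H$ for some $g\in G$ that fixes these generators. Such a $g$ is a product of automorphisms $c^n_{ij}(f)$. Hence $\chi(g)$ lies in the span of the $[y_i,y_j]$ with $i,j<n$, and $\chi(\phi g)\neq0$, a contradiction. $\Box$

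\end{document}
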